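\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\mathbf e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\sU}{\mathsf U}
\newcommand{\XX}{\mathbb X}
\newcommand{\bA}{\mathbf A_\nu}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Viscous damping of water waves in a container:\\ the square root law and the contribution of the contact line}
\author{Claude}
\date{Autonomous unpublished manuscript}

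\begin{document}
\maketitle

\begin{abstract}
We determine how fast the small oscillations of a liquid in an open container decay when the viscosity $\nu$ is small and the liquid sticks to the walls. Boundary layer theory has long predicted a rate of order $\sqrt\nu$, but the underlying expansion breaks down at the contact line. We prove this law for the linearized free surface Navier--Stokes equations in an arbitrary Lipschitz container, for gravity waves and for capillary-gravity waves with a pinned contact line. For piecewise smooth containers with convex edges and no vertices we also find the next term. Without surface tension it has order $\nu\log(1/\nu)$, so that it exceeds the dissipation in the bulk, and its coefficient is an explicit integral over the contact line. With surface tension it vanishes. Finally, we describe every finite energy solution as $\nu\to0$, uniformly for all positive times.
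\end{abstract}

\section{Introduction}

\subsection{General setting}

The decay rate of standing waves in a partly filled container enters the design of propellant tanks, the study of harbor resonance and the threshold of the Faraday instability. In open deep water this rate is proportional to the viscosity $\nu$. In a container it is much larger, because of the oscillating Stokes layers along the walls. Suppose that an inviscid mode has frequency $\omega$ and velocity field $U$ in the fluid domain $\Omega$, and let $S$ be the wetted wall. The viscous mode is then expected to behave as $e^{\lambda t}$, with
\begin{equation}\label{law}
\lambda\approx i\omega-\frac{1+i}2\sqrt{\frac{\nu\omega}2}\;\frac{\int_S|U|^2}{\int_\Omega|U|^2}.
\end{equation}
Formulas of this type go back to Boussinesq. They were derived for particular geometries by Ursell \cite{Ursell}, Case and Parkinson \cite{CP} and Keulegan \cite{Keulegan}, and in greater generality by Krushinskaya \cite{Kru}, Chernous'ko \cite{Ch}, Miles \cite{Miles} and Mei and Liu \cite{ML}. Henderson and Miles \cite{HM} treated a pinned contact line. Martel, Nicol\'as and Vega \cite{MNV} showed that terms of order $\nu$ are then needed to match the experiments. All these derivations are formal.

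The mathematical theory of a viscous liquid in an open vessel was founded by S.~G.~Krein \cite{Krein,KK}. It describes the structure of the spectrum and, for fixed $\nu$, the asymptotics of eigenvalues of large index; see the survey \cite{Suslina}. The inviscid limit of free surface flows has been justified in the absence of walls by Masmoudi and Rousset \cite{MR}. The closest rigorous analogue of \eqref{law} is due to Desjardins, Grenier, Lions and Masmoudi \cite{DGLM}, who established the damping of acoustic waves by boundary layers in a smooth closed domain. There is no contact line in either of these works. To our knowledge, \eqref{law} has not been proved for any container whose no-slip wall meets the free surface. We prove it here and compute its first correction.

\subsection{Statement of the problem}

Let $d\ge2$ and let $z$ be the vertical coordinate in $\mathbb R^d$.

\begin{assumption}\label{A1}
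The fluid domain $\Omega\subset\{z<0\}$ is bounded, connected and Lipschitz. The free surface $\Gamma$ is a nonempty, relatively open subset of $\partial\Omega$, and it is also a Lipschitz open subset of the hyperplane $\{z=0\}$. The wall is $S=\partial\Omega\setminus\Gamma$ and the contact line is $\gamma=\overline\Gamma\setminus\Gamma$.
\end{assumption}

Neither $\Gamma$ nor $S$ has to be connected, so fixed obstacles, submerged or not, are allowed. Let $g>0$ be the gravity, $\tau\ge0$ the surface tension, and $Du$ the symmetric part of $\nabla u$. The velocity $u$, the pressure $p$ and the surface elevation $\zeta$ satisfy
\begin{equation}\label{NS}
\begin{cases}
\partial_tu-\nu\Delta u+\nabla p=0,\quad \dv u=0&\text{in }\Omega,\\
u=0&\text{on }S,\\
\partial_t\zeta=u\cdot\e_z,\quad (p-2\nu Du)\e_z=(g\zeta-\tau\Delta\zeta)\e_z&\text{on }\Gamma,
\end{cases}
\end{equation}
with $\int_\Gamma\zeta=0$. If $\tau>0$ we add the pinning condition $\zeta=0$ on $\gamma$, as for a brimful container \cite{BS}. If $\tau=0$, nothing is imposed on $\gamma$ and \eqref{NS} is Krein's problem.

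The inviscid modes of frequency $\omega>0$ are the real fields $U=\nabla\phi$ such that
\begin{equation}\label{inv}
\Delta\phi=0\text{ in }\Omega,\qquad \partial_n\phi=0\text{ on }S,\qquad \omega^2\phi=(g-\tau\Delta)U_n\text{ on }\Gamma,
\end{equation}
where $U_n=\partial_z\phi|_\Gamma$, and $U_n=0$ on $\gamma$ if $\tau>0$. They form a finite dimensional space $E_\omega$. The problem is to locate the eigenvalues of \eqref{NS} near $i\omega$ as $\nu\to0$.

\subsection{Presentation of the results}

\subsubsection{The square root law on rough walls}

Viscosity is a singular perturbation both at the wall and at the free surface. For instance, when $\tau=0$, very short viscous waves do not oscillate at all, whereas short inviscid waves oscillate rapidly. Even the number of eigenvalues near $i\omega$ is therefore not given by standard perturbation theory.

\medbreak\noindent{\bf Question 1.} Does each inviscid mode give rise to exactly one viscous eigenvalue near $i\omega$, and for which containers is \eqref{law} true?\medbreak

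The numerator in \eqref{law} is finite on every Lipschitz wall, by Rellich's identity. We show that no further smoothness is needed; see Theorem \ref{T1}.

\begin{theorem*}
Under Assumption \ref{A1} and for small $\nu$, problem \eqref{NS} has exactly $\dim E_\omega$ eigenvalues near $i\omega$. They satisfy \eqref{law} with an error $o(\sqrt\nu)$, where $U$ runs through a suitable orthonormal basis of $E_\omega$.
\end{theorem*}

\subsubsection{The contact line paradox and the next term}

When $\tau=0$, an inviscid mode in general moves the contact line along the wall. Huh and Scriven \cite{HS} observed that such a motion, combined with the no-slip condition, dissipates energy at an infinite rate. The derivations of \eqref{law} disregard this singularity, and numerical studies remove it with a slip law; see the discussion in \cite{BG}. The same region caused a discrepancy between two computations of the damping rate in \cite{Ursell}, which Mei and Liu \cite{ML} explained by a transfer of energy near the meniscus.

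\medbreak\noindent{\bf Question 2.} How much does the contact line contribute to the damping?\medbreak

Let $\alpha$ be the angle of the fluid domain along $\gamma$, and let $V=U_n/\sin\alpha$ be the speed of the inviscid contact line along the wall. The following statement summarizes Theorem \ref{T2}.

\begin{theorem*}
If the container is smooth except along disjoint edges of angle less than $\pi$, then, with the normalization $\int_\Omega|U|^2=1$,
$$
\lambda=i\omega-\frac{1+i}2\sqrt{\frac{\nu\omega}2}\int_S|U|^2-\frac\nu4\log\frac1\nu\int_\gamma\Big(\frac1\alpha+\frac{2\sin^2\alpha}{\alpha-\sin\alpha\cos\alpha}\Big)V^2+O(\nu).
$$
\end{theorem*}

We are not aware of an earlier derivation of the logarithmic term, even a formal one. It arises because gravity keeps the free surface flat at the scale $\sqrt\nu$ of the Stokes layer. This has two effects. First, the flux missing from the layer cannot be supplied through the free surface. It is drawn from the bulk by a sink located on $\gamma$, which gives the term $1/\alpha$. Second, at distances between $\nu$ and $\sqrt\nu$ from $\gamma$, the velocity is the corner flow of Moffatt \cite{Moffatt} and of \cite{HS}, which gives the other term. At distance $\nu$ the viscous stress bends the surface, and this cuts off the divergence without any slip.

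\subsubsection{Long time behavior}

\noindent{\bf Question 3.} Do these rates govern the solutions of the Cauchy problem?\medbreak

Theorem \ref{T3} shows that they do, with no regularity assumption on the data.

\begin{theorem*}
Under Assumption \ref{A1}, every finite energy solution of \eqref{NS} is the sum of inviscid modes damped according to \eqref{law}, of a Stokes flow under a rigid lid, and of an error that tends to zero with $\nu$, uniformly for $t\ge0$.
\end{theorem*}

\subsection{Organization of the paper}

Section \ref{S2} reduces the spectral problem to the construction of quasimodes. These are built on Lipschitz walls in Section \ref{S3} and refined near the contact line in Section \ref{S4}. Section \ref{S5} deals with the Cauchy problem.

\subsection{Notations}

- Functions are complex valued unless stated otherwise. The products $u\cdot v$, $T:T'$ and $(u,v)=\int_\Omega u\cdot v$ are \emph{bilinear}. The norms of $L^2(\Omega)$ and $L^2(\Gamma)$ are $\|\cdot\|$ and $|\cdot|_0$, and $v_n$ is the trace of $v\cdot\e_z$ on $\Gamma$.\\
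- The frequency $\omega>0$ is fixed. We set $h=\sqrt\nu$, which is small, and $k=\sqrt{i\omega}/h$ with $\operatorname{Re}k>0$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $h$, and $c>0$ is a small constant.\\
- We write $\delta=\operatorname{dist}(\cdot,S)$ and $\Theta=e^{-k\delta}$. We define $\nabla\delta(x)=(x-y)/|x-y|$ everywhere in $\Omega$ by choosing a nearest point $y\in S$. On $\Gamma$, the function $\delta$ is comparable to the distance to $\gamma$.\\
- We set $Z=L^2(\Gamma)$ if $\tau=0$ and $Z=H^1_0(\Gamma)$ if $\tau>0$. The subspace of functions with zero integral is $Z_0$, and
$$
b(\zeta,\eta)=\int_\Gamma g\zeta\eta+\tau\nabla\zeta\cdot\nabla\eta,\qquad|\zeta|_Z^2=b(\zeta,\bar\zeta).
$$
- We set $\cW=\{v\in H^1(\Omega)^d:\ v|_S=0,\ v_n\in Z\}$ and $\cV=\{v\in\cW:\ \dv v=0\}$. Korn's inequality gives $\|v\|_{H^1}\lesssim\|Dv\|$ on $\cW$. We use the norms
$$
\|v\|_h=\|v\|+h\|\nabla v\|,\qquad\tn v=\|v\|_h+|v_n|_Z,\qquad\|f\|_*=\sup_{\|q\|_{H^1(\Omega)}\le1}\Big|\int_\Omega fq\Big|.
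$$

\section{Reduction to a finite dimensional problem}\label{S2}

After fixing the functional framework in \S\ref{S21} and \S\ref{S22}, we prove in \S\ref{S23} an estimate that is uniform in $\nu$ on the orthogonal complement of $E_\omega$. In \S\ref{S24} we deduce that the eigenvalues near $i\omega$ are the zeros of a determinant.

\subsection{The viscous operator and the inviscid modes}\label{S21}

Let $H$ be the closure of $\cV$ in $L^2(\Omega)^d$. The energy space is $\XX=H\times Z_0$, with squared norm $\|u\|^2+|\zeta|_Z^2$. The generator of \eqref{NS} is defined by $\bA(u,\zeta)=(f,u_n)$ whenever $u\in\cV$, $f\in H$ and
$$
(f,v)=-2\nu(Du,Dv)-b(\zeta,v_n)\qquad\forall v\in\cV.
$$
Introduce the symmetric bilinear form
$$
\fa_\lambda(u,v)=\lambda^2(u,v)+2\nu\lambda(Du,Dv)+b(u_n,v_n).
$$
For $\lambda\ne0$, the equation $(\lambda-\bA)(u,\zeta)=(f,\eta)$ is equivalent to
\begin{equation}\label{res}
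\lambda\zeta=u_n+\eta,\qquad\fa_\lambda(u,v)=\lambda(f,v)-b(\eta,v_n)\quad\forall v\in\cV.
\end{equation}
The operator $\bA$ is dissipative, and \eqref{res} is solvable for $\lambda=1$ by the Lax--Milgram lemma. Hence $\bA$ generates a contraction semigroup on $\XX$.

For $\zeta\in Z_0$, let $\sU\zeta$ be the unique gradient in $L^2(\Omega)^d$ such that $(\sU\zeta,\nabla q)=\int_\Gamma\zeta q$ for all $q\in H^1(\Omega)$. The weak form of \eqref{inv} is that $U=\sU\zeta$ with
\begin{equation}\label{weakinv}
\omega^2(\sU\zeta,\sU\eta)=b(\zeta,\eta)\qquad\forall\eta\in Z_0.
\end{equation}
The map $\sU$ is compact and injective. The spaces $E_\omega$ are therefore finite dimensional and mutually orthogonal, and their normal traces span a dense subspace of $Z_0$. Since $(\sU\zeta,v)=(\sU\zeta,\sU v_n)$ for $v\in\cV$, we have
\begin{equation}\label{key}
\omega^2(U,v)=b(U_n,v_n)\qquad\forall U\in E_\omega,\quad\forall v\in\cV+E_\omega.
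\end{equation}

\subsection{Two lifting operators}\label{S22}

We use the following property of Bogovski\u\i's operator on a bounded Lipschitz domain \cite{GHH,CM}. There is a linear map $B$ from the functions of zero mean in $L^2(\Omega)$ to $H^1_0(\Omega)^d$ such that $\dv Bf=f$, $\|\nabla Bf\|\lesssim\|f\|$ and $\|Bf\|\lesssim\|f\|_*$.

Fix a smooth real function $\chi_*$ that vanishes near $S$ and satisfies $\int_\Gamma\chi_*=1$. For $f\in L^2(\Omega)$, put
$$
\cB f=\Big(\int_\Omega f\Big)\chi_*\e_z+B\Big(f-\Big(\int_\Omega f\Big)\partial_z\chi_*\Big)\in\cW.
$$
Then
\begin{equation}\label{bog}
\dv\cB f=f,\qquad(\cB f)_n=\Big(\int_\Omega f\Big)\chi_*,\qquad\tn{\cB f}\lesssim\|f\|_*+h\|f\|.
\end{equation}
For a function $\eta$ on $\Gamma$, let $|\eta|_{1/2}$ be the $H^{1/2}(\partial\Omega)$ norm of its extension by zero. One has $|v_n|_{1/2}\lesssim\|\nabla v\|$ on $\cW$, and $|\eta|_{1/2}^2\lesssim|\eta|_0|\eta|_{H^1}$ on $H^1_0(\Gamma)$.

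\begin{lemma}\label{Llift}
There is a linear map $R:\{\eta\in Z:\ |\eta|_{1/2}<\infty\}\to\cV$, independent of $h$, such that
$$
(R\eta)_n=\eta-\Big(\int_\Gamma\eta\Big)\chi_*,\qquad\|\nabla R\eta\|\lesssim|\eta|_{1/2},
$$
and $\|R\eta_j\|\to0$ whenever $\eta_j\rightharpoonup0$ in $L^2(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\mathcal E:H^{1/2}(\partial\Omega)\to H^1(\Omega)$ be the usual right inverse of the trace. In a Lipschitz chart, its restriction to height $t$ above the boundary is a mollification at scale $t$. These mollifications are uniformly bounded on $L^2$ and compact for $t>0$. Thus $\mathcal E$ is compact from $L^2(\partial\Omega)$ to $L^2(\Omega)$.

Set $R\eta=(\mathcal E\eta)\e_z-\cB(\partial_z\mathcal E\eta)$. Integrating by parts, we find $\|\partial_z\mathcal E\eta\|_*\lesssim\|\mathcal E\eta\|+|\eta|_{H^{-1/2}(\partial\Omega)}$. The same bound then holds for $\|R\eta\|$, and all the assertions follow.
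\end{proof}

In particular, the normal traces of the elements of $\cV$ are dense in $Z_0$.

\subsection{A uniform estimate}\label{S23}

Let $\cV^\perp=\{v\in\cV:\ (v,U)=0\ \ \forall U\in E_\omega\}$. By \eqref{key}, whether $v\in\cV$ belongs to $\cV^\perp$ depends only on $v_n$.

\begin{proposition}\label{Pinfsup}
There is $\mu_0\in(0,\omega)$ such that, for $|\lambda-i\omega|\le\mu_0$ and $h$ small,
$$
\tn u\lesssim\sup\big\{|\fa_\lambda(u,v)|:\ v\in\cV^\perp,\ \tn v\le1\big\}\qquad\forall u\in\cV^\perp.
$$
\end{proposition}

\begin{proof}
Otherwise there are $\lambda_j\to i\omega$, $h_j\to0$ and $u_j\in\cV^\perp$ with $\tn{u_j}=1$ for which the supremum tends to zero. Test with $\bar u_j$ and take imaginary and real parts. Korn's inequality gives
\begin{equation}\label{imre}
h_j\|\nabla u_j\|\to0,\qquad\omega^2\|u_j\|^2-|u_{j,n}|_Z^2\to0.
\end{equation}

\noindent{\bf Step 1.} The weak limit is zero. Along a subsequence, $u_j\rightharpoonup u$ in $L^2$ and $u_{j,n}\rightharpoonup\zeta$ in $Z_0$. Then $\omega^2(u,v)=b(\zeta,v_n)$ for all $v\in\cV^\perp$. Taking $v$ compactly supported shows that $u$ is a gradient. Passing to the limit in $(u_j,\nabla q)=\int_\Gamma u_{j,n}q$ shows that $u=\sU\zeta$.

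The identity in \eqref{weakinv} therefore holds when $\eta$ is the normal trace of an element of $\cV^\perp$. By symmetry, it also holds when $\eta$ is the normal trace of an element of $E_\omega$. The former traces are dense in the $b$-orthogonal complement of the latter, because this complement has finite codimension in $Z_0$. Hence $u\in E_\omega+iE_\omega$. As $u$ is orthogonal to $E_\omega$, we get $u=0$ and $\zeta=0$.

\noindent{\bf Step 2.} The convergence is strong. The field $v_j=R\bar u_{j,n}$ has normal trace $\bar u_{j,n}$, so it lies in $\cV^\perp$. By Lemma \ref{Llift} and \eqref{imre}, $\|v_j\|_{h_j}\to0$. Thus $|u_{j,n}|_Z^2=\fa_{\lambda_j}(u_j,v_j)+o(1)\to0$. With \eqref{imre} this gives $\tn{u_j}\to0$, a contradiction.
\end{proof}

\subsection{Quasimodes and the effective matrix}\label{S24}

\begin{definition}
Let $h\le\varrho_h\le h^{1/2}$. A family of linear maps $U\in E_\omega\mapsto u\in\cV$ is a \emph{family of quasimodes of accuracy $\varrho_h$} if, for $\|U\|=1$,
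$$
\|u-U\|+h\|\nabla u\|\lesssim h^{1/2},\qquad|u_n-U_n|_Z\lesssim\varrho_h,\qquad|\fa_{i\omega}(u,v)|\lesssim\varrho_h\tn v\quad\forall v\in\cV.
$$
\end{definition}

To check these conditions, we fix $U$ and define, for $u,v\in\cW$,
\begin{gather*}
\langle u,v\rangle=(u,v)+2k^{-2}(Du,Dv),\qquad\cR_u(v)=\langle u,v\rangle-(U,v),\\
\cJ(u)=(u-U,u-U)+2k^{-2}(Du,Du).
\end{gather*}
Then $|\langle u,v\rangle|\lesssim\|u\|_h\|v\|_h$ and
\begin{equation}\label{quad}
\cJ(u+v)=\cJ(u)+2\cR_u(v)+\langle v,v\rangle.
\end{equation}
If $u,v\in\cV$, the identity \eqref{key} yields
\begin{equation}\label{aRJ}
\begin{aligned}
\fa_{i\omega}(u,v)&=-\omega^2\cR_u(v)+b(u_n-U_n,v_n),\\
\fa_{i\omega}(u,u)&=-\omega^2\cJ(u)+b(u_n-U_n,u_n-U_n).
\end{aligned}
\end{equation}

\begin{proposition}\label{Pred}
Let $U_1,\dots,U_m$ be an orthonormal basis of $E_\omega$, with quasimodes $u^1,\dots,u^m$ of accuracy $\varrho_h$, and set $Q_{jl}=\fa_{i\omega}(u^j,u^l)$. For small $h$ there is a holomorphic $m\times m$ matrix $M(\lambda)$ on the disk $|\lambda-i\omega|\le\mu_0$ with the following properties.\\
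{\bf i.} One has $M(\lambda)=(\lambda^2+\omega^2)I+Q+O(\varrho_h^2+|\lambda-i\omega|\varrho_h)$.\\
{\bf ii.} The spectrum of $\bA$ in the disk consists of exactly $m$ eigenvalues, counted with algebraic multiplicity. They are the zeros of $\det M$, with the same multiplicities.\\
{\bf iii.} There are $X_j(\lambda)$ in the domain of $\bA$ such that
$$
\|X_j(\lambda)-(\lambda U_j,U_{j,n})\|_\XX\lesssim h^{1/2},\qquad\|(\bA-\lambda)X_j(\lambda)\|_\XX\lesssim\max_l|M_{jl}(\lambda)|.
$$
\end{proposition}

\begin{proof}
Write $\mu=\lambda-i\omega$. By \eqref{key}, $(u^j-U_j,U_l)=O(\varrho_h)$. The matrices $(u^j,U_l)$ and $(u^j,u^l)$ are therefore equal to $I+O(\varrho_h)$. Each $v\in\cV$ can thus be written uniquely as
\begin{equation}\label{split}
v=\sum c_lu^l+v^\perp,\qquad v^\perp\in\cV^\perp,\qquad|c_l|\lesssim\|v\|.
\end{equation}
For $v\in\cV^\perp$ we have
$$
\fa_\lambda(u^j,v)=\fa_{i\omega}(u^j,v)+(\lambda^2+\omega^2)(u^j-U_j,v)+2\nu\mu(Du^j,Dv).
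$$
Since $\fa_\lambda$ is symmetric, Proposition \ref{Pinfsup} shows that it is invertible on $\cV^\perp$. We obtain $y^j\in\cV^\perp$, holomorphic in $\lambda$, such that $\tilde u^j=u^j-y^j$ is $\fa_\lambda$-orthogonal to $\cV^\perp$, and $\tn{y^j}\lesssim\varrho_h+|\mu|h^{1/2}$. The first point then holds for
$$
M_{jl}=\fa_\lambda(\tilde u^j,\tilde u^l)=\fa_\lambda(u^j,u^l)-\fa_\lambda(y^j,y^l).
$$

In the decomposition $\cV=\operatorname{span}(\tilde u^j)\oplus\cV^\perp$, the form $\fa_\lambda$ is block diagonal, with one block equal to $M$ and the other invertible. By \eqref{res}, $\lambda$ is in the resolvent set unless $\det M(\lambda)=0$. Eliminating $\zeta=u_n/\lambda$ identifies the Jordan chains of $\bA$ with those of the pencil $\fa_\lambda$, and hence with those of $M$. The algebraic multiplicity is therefore the order of the zero of $\det M$ \cite{GS}. By \eqref{aRJ} we have $Q=O(h)$, so Rouch\'e's theorem on $|\mu|=\mu_0$ gives exactly $m$ zeros.

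Finally, \eqref{split} implies $|\fa_\lambda(\tilde u^j,v)|\lesssim\max_l|M_{jl}|\,\|v\|$ for all $v\in\cV$. This is the third point, with $X_j=(\lambda\tilde u^j,\tilde u^j_n)$.
\end{proof}

\section{The Stokes layer on a Lipschitz wall}\label{S3}

Only Assumption \ref{A1} is used in this section, and $U\in E_\omega$ is normalized in $L^2$. We study the behavior of $U$ near the wall in \S\ref{S31}. In \S\ref{S32} we show that the field $(1-\Theta)U$ can be corrected into a quasimode at negligible cost. The damping law follows in \S\ref{S33}.

\subsection{Boundary behavior of the inviscid modes}\label{S31}

We rely on the theorem of Jerison and Kenig \cite{JK}; see also \cite{Verchota}. If $\phi\in H^1(\Omega)$ is harmonic in a bounded Lipschitz domain and $\partial_n\phi\in L^2(\partial\Omega)$, then the nontangential maximal function of $\nabla\phi$ is in $L^2(\partial\Omega)$, and $\phi|_{\partial\Omega}\in H^1(\partial\Omega)$. Moreover $\nabla\phi$ has nontangential limits almost everywhere, whose normal and tangential parts are $\partial_n\phi$ and the gradient of $\phi|_{\partial\Omega}$. This result rests on Rellich's identity. For planar water wave domains with corners, the corresponding $L^2$ bounds on the tangential velocity along the wall and along the free surface are derived from that identity by Lannes and Ming \cite[\S3.2]{LM}.

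In our setting it follows that $U|_S\in L^2(S)$ is tangent to $S$, and that $U_n\in H^1(\Gamma)$. When $\tau=0$ the last fact uses $gU_n=\omega^2\phi$.

Integrating along transversal segments in Lipschitz charts, one obtains
\begin{equation}\label{layer}
\int_\Omega e^{-c\delta/h}|F|+h\int_{\partial\Omega}|F|\lesssim h\|F\|_{W^{1,1}(\Omega)}.
\end{equation}
The same argument on $\Gamma$ gives, for $0<\ell\le1$,
\begin{equation}\label{layerG}
|e^{-c\delta/\ell}U_n|_0\lesssim\ell^{1/2}.
\end{equation}

\begin{lemma}\label{Llim}
Let $F$ be measurable and locally bounded in $\Omega$, with nontangential maximal function in $L^1(\partial\Omega)$ and a nontangential limit $F_S$ almost everywhere on $S$. Let $G$ be piecewise continuous with $|G(t)|\lesssim e^{-ct}$. Then
$$
\frac1h\int_\Omega G(\delta/h)F\longrightarrow\int_0^\infty G\,\int_SF_S\qquad(h\to0).
$$
Moreover, $\nabla\delta$ has the nontangential limit $-n$ almost everywhere on $S$.
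\end{lemma}

\begin{proof}
Localize to a chart in which $\partial\Omega$ is a Lipschitz graph in the inward direction $\e$. Write $x=y+ht\e$ with $y\in\partial\Omega$, so that $dx=h|n\cdot\e|\,dy\,dt$ and $\delta\gtrsim ht$. If $y\in\Gamma$, then $\delta/h\to\infty$. At almost every $y\in S$, the dilations of $S$ about $y$ converge to the tangent plane. Hence $\delta/h\to|n\cdot\e|t$, and $\nabla\delta\to-n(y)$ nontangentially. We conclude by dominated convergence.
\end{proof}

\begin{lemma}\label{Lsmall}
One has $\||\Theta|^{1/2}U\|\lesssim h^{1/2}$ and
$$
\|\Theta\,U\cdot\nabla\delta\|+h\|(1-\Theta)\nabla U\|=o(h^{1/2}).
$$
\end{lemma}

\begin{proof}
Only the term with $\nabla U$ does not follow at once from Lemma \ref{Llim}. Since $\nabla U$ is symmetric and trace free, it suffices to estimate the gradient of each horizontal component $U_i$. As $U_n\in H^1(\Gamma)$, the field $U$ is $H^1$ near every point of $\Gamma$, and $(\nabla U_i,\nabla q)=\int_\Gamma q\,\partial_iU_n$ for all $q\in H^1(\Omega)$ that vanish near $S$.

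Let $F$ be a smooth real function. Take $q=\vartheta^2(U_i-F)$ with $\vartheta=(\min(\delta,h)-\ell)_+$, use Young's inequality, and let $\ell\to0$. We obtain
$$
\int_\Omega\min(\delta,h)^2|\nabla U_i|^2\le C\int_{\{\delta<h\}}|U_i-F|^2+C_Fh^2.
$$
By Lemma \ref{Llim}, the right-hand side divided by $h$ tends to $C\int_S|U_i-F|^2$, which can be made arbitrarily small. It remains to note that $h|1-\Theta|\lesssim\min(\delta,h)$.
\end{proof}

\subsection{Construction of the quasimodes}\label{S32}

Set
$$
u_1=(1-\Theta)U,\qquad\Sigma=U\otimes\nabla\delta+\nabla\delta\otimes U.
$$
By Lemma \ref{Lsmall}, $\|u_1-U\|+h\|\nabla u_1\|\lesssim h^{1/2}$. Since $u_1/\delta\in L^2$, the trace of $u_1$ on $S$ vanishes, and $u_1\in\cW$. From $2Du_1=k\Theta\Sigma+2(1-\Theta)\nabla U$ we compute
\begin{equation}\label{J1}
\cJ(u_1)=\int_\Omega\Theta^2\big(2|U|^2+(U\cdot\nabla\delta)^2\big)+\frac2k\int_\Omega\Theta(1-\Theta)\Sigma:\nabla U+\frac2{k^2}\int_\Omega(1-\Theta)^2|\nabla U|^2.
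\end{equation}
Using $\Sigma\nabla\delta=U+(U\cdot\nabla\delta)\nabla\delta$, we also find, for $v\in\cW$,
$$
\cR_{u_1}(v)=\frac1k\int_\Omega\Sigma:\nabla(\Theta v)+\int_\Omega\Theta(U\cdot\nabla\delta)(v\cdot\nabla\delta)+\frac2{k^2}\int_\Omega(1-\Theta)\nabla U:\nabla v.
$$
Let $T$ be any $H^1$ matrix field that vanishes on $\Gamma$. We write $\Sigma=(\Sigma-T)+T$ and integrate the term with $T$ by parts. There is no boundary term, so that
\begin{equation}\label{R1}
\begin{gathered}
|\cR_{u_1}(v)|\lesssim\int_\Omega W_T\,(|v|+h|\nabla v|),\\
W_T=|\Theta|\big(|\Sigma-T|+|U\cdot\nabla\delta|+h|\nabla T|\big)+h|1-\Theta||\nabla U|.
\end{gathered}
\end{equation}

\begin{proposition}\label{Pq1}
There is a family of quasimodes of accuracy $o(h^{1/2})$ such that
$$
\fa_{i\omega}(u,u)=-\omega^2k^{-1}\int_S|U|^2+o(h).
$$
\end{proposition}

\begin{proof}
{\bf Step 1.} Energy and residual of $u_1$. By \eqref{J1} and Lemmas \ref{Llim} and \ref{Lsmall},
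$$
\cJ(u_1)=k^{-1}\int_S|U|^2+o(h).
$$
For $T$ smooth and zero near $\overline\Gamma$, the same lemmas give $\limsup h^{-1}\|W_T\|^2\lesssim\int_S|\Sigma-T|^2$. Such fields are dense in $L^2(S)$. Hence $|\cR_{u_1}(v)|\le o(h^{1/2})\|v\|_h$ for all $v\in\cW$.

\noindent{\bf Step 2.} The divergence. Let $f=\dv u_1=k\Theta\,U\cdot\nabla\delta$. We claim that
\begin{equation}\label{divsmall}
\|f\|_*+h\|f\|=o(h^{1/2}).
\end{equation}
The bound on $h\|f\|$ is in Lemma \ref{Lsmall}. Now let $\|q\|_{H^1}\le1$ and $N\ge1$. Extending $q$ and mollifying at scale $Nh$, we write $q=q_1+q_2$ with
$$
\|q_1\|_{H^1}\lesssim1,\qquad\|q_1\|_{H^2}\lesssim(Nh)^{-1},\qquad\|q_2\|\lesssim Nh.
$$
Then $|\int_\Omega fq_2|\le N\,o(h^{1/2})$, while
$$
\int_\Omega fq_1=\int_\Omega\Theta U\cdot\nabla q_1-\int_\Gamma\Theta U_nq_1.
$$
By \eqref{layer} with $F=|\nabla q_1|^2$, we have $\||\Theta|^{1/2}\nabla q_1\|\lesssim N^{-1/2}$. The first term is thus $O(h^{1/2}N^{-1/2})$. By \eqref{layerG}, $h^{-1/2}\Theta U_n$ is bounded in $L^2(\Gamma)$, and it tends weakly to zero. The trace is compact from $H^1(\Omega)$ to $L^2(\Gamma)$, so the second term is $o(h^{1/2})$ uniformly in $q$. Letting $h\to0$ and then $N\to\infty$ proves \eqref{divsmall}.

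\noindent{\bf Step 3.} The normal trace. The error $\Theta U_n$ on $\Gamma$ is in general too large, and we remove it. Let $\Theta_0=e^{-\delta/h^2}$ if $\tau=0$ and $\Theta_0=0$ if $\tau>0$. The function $\eta=(\Theta-\Theta_0)U_n$ belongs to $H^1_0(\Gamma)$. By \eqref{layerG}, $|\eta|_0\lesssim h^{1/2}$ and $|\eta|_{H^1}\lesssim h^{-1}$, whence $|\eta|_{1/2}\lesssim h^{-1/4}$. Since $h^{-1/2}\eta\rightharpoonup0$ in $L^2(\Gamma)$, Lemma \ref{Llift} gives $\|R\eta\|_h=o(h^{1/2})$.

Define $u=u_1-\cB f+R\eta\in\cV$. By \eqref{bog} and \eqref{divsmall}, $\|u-u_1\|_h=o(h^{1/2})$. As $\int_\Omega f=-\int_\Gamma\Theta U_n$, we have
$$
u_n-U_n=-\Theta_0U_n+\Big(\int_\Gamma\Theta_0U_n\Big)\chi_*,
$$
which is $O(h)$ in $Z$. The proposition follows from Step 1, \eqref{quad} and \eqref{aRJ}.
\end{proof}

\subsection{The square root law}\label{S33}

\begin{theorem}\label{T1}
Let Assumption \ref{A1} hold, and let $\tau\ge0$, $\omega>0$ and $m=\dim E_\omega\ge0$. The quadratic form $K(U)=\int_S|U|^2$ is finite and positive definite on $E_\omega$. Let $\kappa_1,\dots,\kappa_m$ be its eigenvalues with respect to $\int_\Omega|U|^2$. For small $\nu$, the spectrum of $\bA$ in a fixed disk centered at $i\omega$ consists of exactly $m$ eigenvalues, counted with algebraic multiplicity. They can be labeled so that
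$$
\lambda_j(\nu)=i\omega-\tfrac12\sqrt{i\omega\nu}\,\kappa_j+o(\sqrt\nu).
$$
\end{theorem}

\begin{proof}
If $K(U)=0$, then $\phi$ is constant on a patch of $S$, where $\partial_n\phi=0$ as well. Its extension by this constant across the patch is weakly harmonic. Hence $U=0$.

By Propositions \ref{Pred} and \ref{Pq1} and polarization,
\begin{equation}\label{Mlim}
h^{-1}M(i\omega+h\sigma)\longrightarrow2i\omega\big(\sigma I+\tfrac12\sqrt{i\omega}\,K\big)
\end{equation}
locally uniformly in $\sigma\in\mathbb C$. Hurwitz's theorem then locates all $m$ zeros of $\det M$.
\end{proof}

\section{The contribution of the contact line}\label{S4}

We now build quasimodes of accuracy $h$. The regularity of the inviscid modes is established in \S\ref{S41}, and a weight that measures all error terms is introduced in \S\ref{S42}. The two corner flows are defined in \S\ref{S43}. Their energy is computed in \S\ref{S44}, and the expansion of the eigenvalues is deduced in \S\ref{S45}.

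\begin{assumption}\label{A2}
Assumption \ref{A1} holds and $d\in\{2,3\}$. Near each boundary point, $\overline\Omega$ is $C^\infty$ diffeomorphic to a half-space or to a quarter-space $\{y_1\ge0,\ y_2\ge0\}$. The points of the second kind form the edges, and $\gamma$ is a union of edges.
\end{assumption}

The edges are thus disjoint closed curves if $d=3$ and points if $d=2$; in the latter case integrals over $\gamma$ are sums. The angles lie in $(0,\pi)$ and may vary along an edge. We denote by $r$ the distance to the union of the edges, so that $\delta\le r$.

\subsection{Regularity near the edges}\label{S41}

The next estimate is classical in the theory of edge singularities \cite{MaR}. We include a proof by Campanato's method.

\begin{lemma}\label{Lreg}
There is $a\in(0,1/2)$ such that $|U|\lesssim1$ and $|\nabla U|\lesssim r^{2a-1}$. In particular $U\in C^{0,2a}(\overline\Omega)\cap H^1(\Omega)$.
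\end{lemma}

\begin{proof}
Both $U_n$ and $\phi|_\Gamma$ belong to $H^1(\Gamma)$, hence to $L^p(\Gamma)$ for all finite $p$. If $\tau>0$, \eqref{inv} gives $U_n\in W^{2,p}(\Gamma)$. If $\tau=0$, the De Giorgi--Moser estimate shows that $\phi$, and thus $U_n$, is H\"older continuous. In both cases $U_n\in C^{0,a_0}(\overline\Gamma)$ for some $a_0\in(0,1)$. We decrease $a_0$ so that $1+a_0\le\pi/\alpha_0$ for every edge angle $\alpha_0$.

Fix $x_0$ on an edge, with angle $\alpha_0$. The two normals at $x_0$ are independent. After subtracting a linear function from $\phi$, we may therefore assume that its Neumann data are $O(|x-x_0|^{a_0})$. Map $\Omega$ locally onto its tangent wedge by a diffeomorphism tangent to the identity at $x_0$. On the part of the wedge inside $B(x_0,\rho)$, let $\mathsf M(\rho)$ be the quadratic mean of $|\nabla\phi|$. Let $\mathsf E(\rho)$ be the least quadratic mean of $|\nabla\phi-\xi|$ over constant vectors $\xi$ parallel to the edge ($\xi=0$ if $d=2$).

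In the wedge, a harmonic function with zero Neumann data is a sum of homogeneous ones. Their degrees are $j\pi/\alpha_0+l$ with integers $j,l\ge0$ ($l=0$ if $d=2$), and their gradients are orthogonal on balls centered at $x_0$. Degree one corresponds only to the coordinate along the edge. Comparing $\phi$ with the function of this kind that has the same values on $\partial B(x_0,\rho)$, we obtain
\begin{align*}
\mathsf M(\rho/2)&\le\mathsf M(\rho)+C(\rho\mathsf M(\rho)+\rho^{a_0}),\\
\mathsf E(\rho/2)&\le2^{-a_0}\mathsf E(\rho)+C(\rho\mathsf M(\rho)+\rho^{a_0}).
\end{align*}
By iteration, $\mathsf M(\rho)\lesssim1$ and $\mathsf E(\rho)\lesssim\rho^{2a}$ for $2a<a_0$, uniformly in $x_0$.

In the region where $r$ and $|x-x_0|$ are both comparable to $\rho$, the boundary is smooth. Apply the rescaled Schauder estimates there to $\phi$ minus the affine function just found. This bounds $U$ in $C^{0,2a}$ on that region, and hence $U_n$ in $C^{1,2a}$. A second application gives $|\nabla U|\lesssim\rho^{2a-1}$.
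\end{proof}

We record a consequence. Let $Y$ be a bounded vector field tangent to $S$, with $|\nabla Y|\lesssim r^{a-1}$. Then
\begin{equation}\label{tang}
|Y\cdot\nabla\delta|\lesssim\delta/r,\qquad\text{and}\qquad|Y\cdot\nabla\delta|\lesssim\delta r^{a-1}\quad\text{if $Y$ is also tangent to }\gamma.
\end{equation}
When $d=2$, being tangent to $\gamma$ means vanishing there. To see \eqref{tang}, let $y$ be the nearest point of $S$ to $x$, so that $|Y(x)-Y(y)|\lesssim\delta r^{a-1}$. If $y\notin\gamma$, then $y$ is not on an edge, because the angles are less than $\pi$, and so $Y(y)\cdot\nabla\delta(x)=0$. If $y\in\gamma$, then $\delta=r$ and $\nabla\delta(x)$ is normal to $\gamma$.

\subsection{Construction of the weight function}\label{S42}

With $c$ small enough, define
$$
\varepsilon=\frac h{r+h}e^{-c\delta/h}+hr^{a-1}+\frac{h^2}{(r+h)^2}+\frac1he^{-r/h^2}.
$$
Near an edge, the integral of $e^{-c\delta/h}$ over a normal arc of radius $r$ is $O(\min(r,h))$. Integrating in polar coordinates, we find
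\begin{equation}\label{weight}
\varepsilon\lesssim\frac hr,\qquad\int_\Omega\varepsilon\,\frac hr\lesssim h^2,\qquad\text{and hence}\qquad\|\varepsilon\|\lesssim h.
\end{equation}
Note also that $e^{-cr/h}+|\Theta|\delta/r\lesssim\varepsilon$.

\begin{lemma}\label{Lu1}
The field $u_1=(1-\Theta)U$ satisfies $h|\dv u_1|\lesssim\varepsilon$ and
$$
\cJ(u_1)=k^{-1}\int_S|U|^2+O(h^2),\qquad|\cR_{u_1}(v)|\lesssim\int_\Omega\varepsilon\,(|v|+h|\nabla v|)\quad\forall v\in\cW.
$$
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{tang}. For small $c_0$, the region $\{\delta<2c_0r\}$ does not meet $\Gamma$, and $\delta$ is smooth there with bounded second derivatives. Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $\psi=\chi(\delta/c_0r)(1-\chi(r/h))$. Then
$$
|\Theta|\,(1-\psi+h|\nabla\psi|)\lesssim e^{-cr/h}.
$$
With $T=\psi\Sigma$ we get $W_T\lesssim\varepsilon$ in \eqref{R1}, which is the bound on $\cR_{u_1}$.

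By \eqref{layer}, $\int_\Omega|\Theta|r^{a-1}\lesssim h$. Thus \eqref{J1} gives $\cJ(u_1)=2\int_\Omega\Theta^2|U|^2+O(h^2)$. The divergence theorem for $\psi\Theta^2|U|^2\nabla\delta$ gives $2k\int_\Omega\Theta^2|U|^2=\int_S|U|^2+O(h)$, which completes the proof.
\end{proof}

\subsection{Construction of the corner flows}\label{S43}

Let $s$ be the arc length on $\gamma$ (absent if $d=2$), and let $\mathbf N(s)$ be the horizontal unit normal pointing into $\Gamma$. In a thin tube around $\gamma$ we use the coordinates
$$
x=\gamma(s)+r\e_r,\qquad\e_r=\cos\theta\,\mathbf N-\sin\theta\,\e_z,\qquad\e_\theta=\partial_\theta\e_r.
$$
There $\Omega=\{0<\theta<\alpha(s,r)\}$, where $\alpha$ is smooth up to $r=0$ and $\alpha(s,0)$ is the contact angle. Let $\chi_0$ be a smooth cutoff supported in the tube and equal to $1$ near $\gamma$. In the tube we set
$$
V=\frac{U_z}{\sin\alpha},\qquad A=\frac2{\alpha-\sin\alpha\cos\alpha}=\Big(\int_0^\alpha\sin^2t\,dt\Big)^{-1}.
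$$

\noindent{\bf The sink.} Define
$$
u_2=-\frac{\chi_0V}{k\alpha}\,\frac{1-\Theta}{r+h}\,\e_r,\qquad\Phi=-\frac{\chi_0V}{k\alpha}\log(r+h).
$$
Then $u_2\in\cW$ and $u_{2,n}=0$. From Lemma \ref{Lreg} and $|1-\Theta|\lesssim\min(1,r/h)$ we obtain
\begin{equation}\label{u2}
|u_2-\nabla\Phi|+h|\nabla u_2|\lesssim\varepsilon,\qquad|u_2|+|\Phi|+|\nabla\Phi|\lesssim h/r,\qquad|\Phi|_0\lesssim h.
\end{equation}

\noindent{\bf The viscous corner flow.} The flow of \cite{Moffatt,HS} can be written as
$$
\mathbf m=-A\int_\theta^\alpha\sin t\;\e_r(s,t)\,dt.
$$
It vanishes on the wall and satisfies $\mathbf m\cdot\e_z=1$ on $\Gamma$. Its gradient is $r^{-1}A\sin\theta\,\e_r\otimes\e_\theta+O(1)$. The associated stress is
$$
\mathsf T=\frac Ar\big[\sin\theta\,(\e_r\otimes\e_\theta+\e_\theta\otimes\e_r)+\cos\theta\,I\big].
$$
In the plane and for constant $A$, the divergences of its two terms are $\pm Ar^{-2}(\cos\theta\,\e_r+\sin\theta\,\e_\theta)$, and they cancel. Hence
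\begin{equation}\label{stress}
\dv\mathsf T=O(1/r)\text{ in the tube},\qquad\mathsf T\e_z=\frac Ar\e_z\text{ on }\Gamma.
\end{equation}

Let $\widehat\Theta(x)=\Theta(\gamma(s)+r\mathbf N(s))$. Let $\Theta_1=e^{-r/h^2}$ if $\tau=0$ and $\Theta_1=0$ if $\tau>0$. Define
$$
u_3=\chi_0(\widehat\Theta-\Theta_1)U_z\,\mathbf m,\qquad\beta=\chi_0\big(e^{-r/h}-e^{-r/h^2}\big)U_z.
$$
We have $|\widehat\Theta|+h|\nabla\widehat\Theta|\lesssim e^{-cr/h}$ and $|\widehat\Theta-e^{-r/h}|\lesssim(r/h)e^{-cr/h}$. If $\tau>0$ we also have $|U_z|\lesssim r^a$ in the tube. In both cases it follows that $u_3\in\cW$ and
\begin{equation}\label{u3}
|u_3|\lesssim\varepsilon,\qquad\nabla u_3=\beta\,\frac{A\sin\theta}r\,\e_r\otimes\e_\theta+O(\varepsilon/h),\qquad|\beta|+|\nabla\beta|\lesssim\varepsilon/h.
\end{equation}
Finally, $|\beta|\lesssim\min(1,r/h^2)$, so that
\begin{equation}\label{betaG}
h^2|\beta/r|_0\lesssim h.
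\end{equation}
This bound and the bound $|\Theta_1|_0\lesssim h$ together determine the inner scale $h^2=\nu$.

\subsection{A key proposition}\label{S44}

Define on $E_\omega$ the quadratic form
\begin{equation}\label{L}
L(U)=\int_\gamma\Big(\frac1\alpha+\frac{2\sin^2\alpha}{\alpha-\sin\alpha\cos\alpha}\Big)\frac{U_n^2}{\sin^2\alpha}.
\end{equation}

\begin{proposition}\label{Pq2}
Under Assumption \ref{A2}, there is a family of quasimodes of accuracy $h$ such that
$$
\fa_{i\omega}(u,u)=-\omega^2\Big(k^{-1}K(U)+k^{-2}\log\frac1h\,L(U)\Big)+O(h^2).
$$
\end{proposition}

\begin{proof}
Let $u_0=u_1+u_2+u_3$, $w=u_0-U$ and $f=\dv u_0$. The quasimode will be $u=u_0-\cB f$. On $\Gamma$,
\begin{equation}\label{wn}
w_n=-(1-\chi_0)\Theta U_n-\chi_0\Theta_1U_n,\qquad\text{so that}\qquad|w_n|_Z\lesssim h.
\end{equation}
We also have $\|u_2\|_h+\|u_3\|_h\lesssim h|\log h|^{1/2}$, and therefore $\|w\|+h\|\nabla u_0\|\lesssim h^{1/2}$.

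\medskip\noindent{\bf Step 1.} The divergence. Since $\e_r\otimes\e_\theta$ is trace free, Lemma \ref{Lu1}, \eqref{u2} and \eqref{u3} give $h|f|\lesssim\varepsilon$. We claim that moreover, for all $q\in H^1(\Omega)$,
\begin{equation}\label{fq}
\Big|\int_\Omega fq\Big|\lesssim\int_\Omega\varepsilon\,(|q|+|\nabla q|)+h|q|_0.
\end{equation}
This is where the strength of the sink is used.

Let $J$ be the rotation that maps $\e_\theta$ to $\e_r$ if $d=2$. If $d=3$, let $J\xi=\pm\xi\times\nabla s$, with the sign chosen so that $J\e_\theta=(1+O(r))\e_r$. Let $\delta_0$ be the signed distance to a smooth extension of the wall across $\gamma$, positive on the side of the fluid. The field $\mathbf b=J\nabla\delta_0$ is smooth in the tube and tangent to the wall, and it equals $-\e_r(s,\alpha)$ on $\gamma$. Consequently $Y=U-\chi_0V\mathbf b$ is tangent both to $S$ and to $\gamma$.

Consider the stream function
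$$
\Psi=k^{-1}\chi_0V\,\frac\theta\alpha\,(\Theta-1)\in H^1_0(\Omega).
$$
We have $|\frac\theta\alpha\nabla\delta-\nabla\delta_0|\lesssim\delta/r$ and $J\nabla(\theta/\alpha)=\e_r/(\alpha r)+O(1)$. It follows that $J\nabla\Psi=-\chi_0V\Theta\,\mathbf b+u_2+O(\varepsilon)$, that is,
$$
w=-\Theta Y+J\nabla\Psi+O(\varepsilon).
$$
Now $\int_\Omega fq=\int_\Gamma w_nq-(w,\nabla q)$, and $(J\nabla\Psi,\nabla q)=0$ because $\Psi\in H^1_0$. In view of \eqref{wn}, it only remains to estimate
$$
(\Theta Y,\nabla q)=\int_\Gamma\Theta Y_nq-\int_\Omega q\dv(\Theta Y).
$$
By \eqref{tang}, $|\dv(\Theta Y)|\lesssim r^{a-1}e^{-c\delta/h}$. On $\Gamma$ we have $|Y_n|\lesssim r^a$, and so $|\Theta Y_n|\lesssim hr^{a-1}$. Thus \eqref{layer} gives
$$
|(\Theta Y,\nabla q)|\lesssim h\|r^{a-1}q\|_{W^{1,1}}\lesssim h\int_\Omega r^{a-1}(|q|+|\nabla q|).
$$
The last step is Hardy's inequality in codimension two, which holds because $a>0$. This proves \eqref{fq}. By \eqref{weight} and \eqref{bog} we conclude that
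\begin{equation}\label{Bf}
\tn{\cB f}\lesssim h.
\end{equation}

\noindent{\bf Step 2.} The residual. With $P=-\Phi-k^{-2}\beta A\cos\theta/r$, we claim that
\begin{equation}\label{R0}
\cR_{u_0}(v)=\int_\Omega P\dv v+O(h\tn v)\qquad\forall v\in\cW.
\end{equation}
Indeed, $\cR_{u_0}(v)=\cR_{u_1}(v)+\langle u_2,v\rangle+\langle u_3,v\rangle$, and the first term is $O(h\|v\|_h)$ by Lemma \ref{Lu1}. By \eqref{u2},
$$
\langle u_2,v\rangle=(\nabla\Phi,v)+O(h\|v\|_h)=-\int_\Omega\Phi\dv v+O(h\tn v).
$$
By \eqref{u3},
$$
\langle u_3,v\rangle=k^{-2}\int_\Omega\beta\,\mathsf T:\nabla v-k^{-2}\int_\Omega\beta\frac{A\cos\theta}r\dv v+O(h\|v\|_h).
$$
Since $v$ vanishes on the wall, Poincar\'e's inequality on arcs bounds the $L^2$ norm of $v/r$ in the tube by $C\|\nabla v\|$. As $\beta\mathsf T$ is bounded, we may integrate by parts, and \eqref{stress} gives
$$
k^{-2}\int_\Omega\beta\,\mathsf T:\nabla v=k^{-2}\int_\Gamma\frac{\beta A}r\,v_n-k^{-2}\int_\Omega\dv(\beta\mathsf T)\cdot v.
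$$
The first term is $O(h|v_n|_0)$ by \eqref{betaG}. In the second one, $|\dv(\beta\mathsf T)|\lesssim\varepsilon/(hr)$, so this term is $O(h\|\varepsilon\|\|\nabla v\|)=O(h\|v\|_h)$. This proves \eqref{R0}.

Together with \eqref{aRJ}, \eqref{wn} and \eqref{Bf}, it shows that $u=u_0-\cB f$ defines a family of quasimodes of accuracy $h$.

\medskip\noindent{\bf Step 3.} The correction $\cB f$ has negligible effect on the energy. By \eqref{quad}, \eqref{Bf} and \eqref{R0},
$$
\cJ(u)=\cJ(u_0)-2\int_\Omega Pf+O(h^2).
$$
Apply \eqref{fq} with $q=\Phi$. By \eqref{u2} and \eqref{weight}, we get $\int_\Omega\Phi f=O(h^2)$. The other part of $P$ is $O(h^2/r)$, and $|f|\lesssim\varepsilon/h$, so it also contributes $O(h^2)$. Hence $\cJ(u)=\cJ(u_0)+O(h^2)$.

\medskip\noindent{\bf Step 4.} The energy. For $j=2,3$ we have $|u_j|+h|\nabla u_j|\lesssim h/r$. Moreover $|u_3|+h|\nabla u_2|\lesssim\varepsilon$. By Lemma \ref{Lu1} and \eqref{weight}, both $\cR_{u_1}(u_2+u_3)$ and $\langle u_2,u_3\rangle$ are $O(h^2)$. Thus
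$$
\cJ(u_0)=k^{-1}K(U)+\langle u_2,u_2\rangle+\langle u_3,u_3\rangle+O(h^2).
$$
The volume element is $(1+O(r))\,r\,dr\,d\theta\,ds$, and $\alpha$, $A$, $V$, $U_z$ differ from their values on $\gamma$ by $O(r^a)$. Also, both
$$
\int_0^1\frac{r\,dr}{(r+h)^2}\qquad\text{and}\qquad\int_0^1\big(e^{-r/h}-e^{-r/h^2}\big)^2\frac{dr}r
$$
are equal to $\log(1/h)+O(1)$. Using \eqref{weight} once more for the error terms, we obtain
\begin{align*}
\langle u_2,u_2\rangle&=k^{-2}\int_\Omega\frac{\chi_0^2V^2}{\alpha^2(r+h)^2}+O(h^2)=k^{-2}\log\frac1h\int_\gamma\frac{V^2}\alpha+O(h^2),\\
\langle u_3,u_3\rangle&=k^{-2}\int_\Omega\frac{\beta^2A^2\sin^2\theta}{r^2}+O(h^2)=k^{-2}\log\frac1h\int_\gamma AU_n^2+O(h^2).
\end{align*}
The two integrals over $\gamma$ add up to $L(U)$, and \eqref{aRJ} completes the proof.
\end{proof}

\subsection{Main result}\label{S45}

\begin{theorem}\label{T2}
Let Assumption \ref{A2} hold and let $\tau\ge0$. Choose an orthonormal basis $(U_j)$ of $E_\omega$ that diagonalizes $K$, as well as the restriction of the form $L$ of \eqref{L} to each eigenspace of $K$. The eigenvalues of Theorem \ref{T1} can be labeled so that
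$$
\lambda_j(\nu)=i\omega-\frac12\sqrt{i\omega\nu}\,K(U_j)-\frac\nu4\log\frac1\nu\,L(U_j)+O(\nu).
$$
If $\tau>0$, then $L=0$. If $\tau=0$, then $L(U_j)>0$ unless $U_{j,n}$ vanishes on the whole contact line.
\end{theorem}

\begin{remark}
Consider an upright circular cylinder of radius $R_0$ and depth $H_0$, with $\tau=0$. For the mode with azimuthal number $l$ and radial wavenumber $\xi/R_0$, where $J_l'(\xi)=0$, one has $\omega^2=(g\xi/R_0)\tanh(\xi H_0/R_0)$. The theorem gives
$$
-\operatorname{Re}\lambda=\frac1{2R_0}\sqrt{\frac{\nu\omega}2}\Big(\frac{\xi^2+l^2}{\xi^2-l^2}+\frac{2\xi(1-H_0/R_0)}{\sinh(2\xi H_0/R_0)}\Big)+\frac{3\omega^2}{\pi gR_0}\,\frac{\xi^2}{\xi^2-l^2}\,\nu\log\frac1\nu+O(\nu).
$$
The first term is that of Case and Parkinson \cite{CP}. The bulk dissipation that is usually added to it is $O(\nu)$, and is thus asymptotically smaller than the second term.
\end{remark}

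\begin{remark}
For $\tau>0$, the absence of a logarithm agrees with the form of the expansion in \cite{MNV}. Containers with vertices or reentrant edges are covered by Theorem \ref{T1} but not by Theorem \ref{T2}. Reentrant edges are expected to produce other powers of $\nu$, as in the formal analysis of oscillating flows in porous media \cite{LBF}.
\end{remark}

\begin{proof}
Use the quasimodes of Proposition \ref{Pq2} in Proposition \ref{Pred}. Let $\mu=\lambda-i\omega$ range over a disk $|\mu|\le C_1h$, with $C_1$ large. By Theorem \ref{T1}, this disk contains all the zeros of $\det M$. In it,
$$
\frac{M(\lambda)}{2i\omega}=\mu I+\frac12\sqrt{i\omega\nu}\,(K+tL)+O(\nu),\qquad t=k^{-1}\log\frac1h.
$$
By the choice of the basis, the off-diagonal part of $L$ is a commutator with $K$. Conjugation by a matrix $I+O(t)$ therefore removes it, up to $O(t^2)$. Since $\sqrt\nu\,t^2=O(\nu)$, we are left with
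$$
\operatorname{diag}(\mu-\mu_j)+O(\nu),\qquad\mu_j=-\tfrac12\sqrt{i\omega\nu}\,\big(K(U_j)+tL(U_j)\big).
$$
Multiply the holomorphic remainder by a parameter in $[0,1]$. Along this homotopy, the zeros of the determinant stay in the union of the disks $|\mu-\mu_j|\le C\nu$. Each connected component of this union has diameter $O(\nu)$, and by the argument principle it contains as many zeros as points $\mu_j$. This proves the expansion. The last two assertions follow from \eqref{L}.
\end{proof}

\section{Uniform in time behavior of the solutions}\label{S5}

We first choose a basis of the energy space. Let $(U_j)_{j\ge1}$ be the union of orthonormal bases of all the spaces $E_\omega$, each of which diagonalizes $K$, and let $\omega_j$ be the corresponding frequencies. By Proposition \ref{Pq1}, $U_j\in H$.

Let $\cV_0=\{v\in\cV:\ v_n=0\}$. Its closure in $L^2$ is the orthogonal complement of $\nabla H^1(\Omega)$. This closure has a real orthonormal basis $(v_l)$ in $\cV_0$ such that
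$$
2(Dv_l,Dv)=\Lambda_l(v_l,v)\qquad\forall v\in\cV_0,\qquad\Lambda_l>0.
$$
These are the Stokes modes under a rigid, frictionless lid.

If $\nabla q$ is orthogonal to all the $U_j$, then $q$ is constant on $\Gamma$, so $\nabla q$ is orthogonal to $H$. Hence an element of $H$ that is orthogonal to all the $U_j$ is orthogonal to all gradients. It follows that the $U_j$ and the $v_l$ together form an orthonormal basis of $H$, and that
$$
X_j^\pm=(\pm i\omega_jU_j,\,U_{j,n}),\qquad Y_l=(v_l,0)
$$
form an orthogonal basis of $\XX$.

\begin{theorem}\label{T3}
Let Assumption \ref{A1} hold and let $\tau\ge0$. Set $\lambda_j^\pm=\pm i\omega_j-\frac{1\pm i}2\sqrt{\nu\omega_j/2}\;K(U_j)$. For every $X=\sum c_j^\pm X_j^\pm+\sum d_lY_l$ in $\XX$,
$$
\lim_{\nu\to0}\ \sup_{t\ge0}\Big\|e^{t\bA}X-\sum_{j,\pm}c_j^\pm e^{\lambda_j^\pm t}X_j^\pm-\sum_ld_le^{-\nu\Lambda_lt}Y_l\Big\|_\XX=0.
$$
\end{theorem}

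\begin{proof}
Both evolutions are contractions, so we may assume that $X$ is one of the basis vectors. Let $\lambda$ be its exponent in the statement. It suffices to find $X^\nu\to X$ in the domain of $\bA$ such that
\begin{equation}\label{last}
\|(\bA-\lambda)X^\nu\|_\XX=o(|\operatorname{Re}\lambda|).
\end{equation}
Indeed, Duhamel's formula then gives $\|e^{t\bA}X^\nu-e^{\lambda t}X^\nu\|_\XX=o(1)$ uniformly in $t\ge0$.

For $X=X_j^+$, take $X^\nu=X_j(\lambda_j^+)$ from Proposition \ref{Pred}. By \eqref{Mlim}, the $j$-th row of $M(\lambda_j^+)$ is $o(\sqrt\nu)$. Since $K(U_j)>0$, this gives \eqref{last}. The case of $X_j^-$ follows by conjugation.

For $X=Y_l$, take $X^\nu=(u,\zeta)=\nu(1+\Lambda_l)(\nu-\bA)^{-1}Y_l$, which is real. Then
$$
(\bA+\nu\Lambda_l)X^\nu=\nu(1+\Lambda_l)(X^\nu-Y_l),
$$
so we only need to show that $X^\nu\to Y_l$. We have $u_n=\nu\zeta$ and
$$
(u,v)+2(Du,Dv)+\nu^{-1}b(\zeta,v_n)=(1+\Lambda_l)(v_l,v)\qquad\forall v\in\cV.
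$$
Taking $v=u$ gives
$$
\|u\|^2+2\|Du\|^2+|\zeta|_Z^2=(1+\Lambda_l)(v_l,u).
$$
Thus $u$ is bounded in $H^1$ and $u_n\to0$. Testing with $v\in\cV_0$ shows that every weak limit of $u$ is equal to $v_l$. The right-hand side of the last identity therefore tends to $1+\Lambda_l=\|v_l\|^2+2\|Dv_l\|^2$. This forces $u\to v_l$ strongly and $\zeta\to0$.
\end{proof}

\end{document}
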